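\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\mbz}{\mathbb{Z}}
\newcommand{\mct}{\mathcal{T}}

\title{A short proof of the Erd\H{o}s-P\'osa property\\ for $A$-paths of length zero modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomas and Yoo, and independently Ulmer, proved that $A$-paths of length $0$ modulo an odd prime $p$ satisfy the Erd\H{o}s-P\'osa property.
We give a short proof, valid for every prescribed weight in $\mbz/p\mbz$-labelled graphs.
Besides the theorems of Menger and Ramsey it uses only the rooted form of the grid theorem.
It needs no structure theorem for group-labelled graphs and no earlier packing theorem for $A$-paths.
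\end{abstract}

\section{Introduction}

Given a set $A$ of vertices in a graph, an \emph{$A$-path} is a path with at least one edge that meets $A$ in its two ends and nowhere else.
Gallai \cite{Gal} proved that if there are no $k$ disjoint $A$-paths, then all $A$-paths can be destroyed by deleting at most $2k-2$ vertices.
A family of $A$-paths satisfies the \emph{Erd\H{o}s-P\'osa property} if the same is true of its members with some function $f(k)$ in place of $2k-2$.

Constraints on the length are conveniently expressed by labels.
For an abelian group $\Gamma$, a \emph{$\Gamma$-labelled graph} is an undirected graph $G$ with a map $\gamma:E(G)\to\Gamma$.
The \emph{weight} $\gamma(P)$ of a path $P$ is the sum of the labels of its edges, and $P$ is \emph{zero} or \emph{nonzero} according to its weight.
Nonzero $A$-paths always satisfy the Erd\H{o}s-P\'osa property, by a theorem of Wollan \cite{Wol}; see Chudnovsky et al.~\cite{Chu} for the directed model.

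For a prescribed weight the answer depends on the group.
Bruhn, Heinlein, and Joos \cite{BHJ} showed that $A$-paths of length $0$ modulo $m$ have the property when $m=2$ and lack it when $m>4$ is composite, and Bruhn and Ulmer \cite{BU} established it for $m=4$.
The odd primes were settled by Thomas and Yoo \cite{TY} and, independently, by Ulmer \cite{Ulm}.
The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[\cite{TY,Ulm}]\label{thm:main}
Let $p$ be an odd prime and let $\ell\in\mbz/p\mbz$.
In $\mbz/p\mbz$-labelled graphs, $A$-paths of weight $\ell$ satisfy the Erd\H{o}s-P\'osa property.
In particular, so do $A$-paths of length $0$ modulo $p$.
\end{theorem}

Theorem \ref{thm:main} is the main case of the following characterization, which we also derive.
As in \cite{TY}, its cases $\Gamma\cong\mbz/4\mbz$ and $(\Gamma,\ell)=(\mbz/2\mbz,1)$ are quoted from earlier work.

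\begin{theorem}[\cite{TY,Ulm}]\label{thm:char}
For an element $\ell$ of an abelian group $\Gamma$, the $A$-paths of weight $\ell$ in $\Gamma$-labelled graphs satisfy the Erd\H{o}s-P\'osa property in exactly the following cases:
\begin{itemize}
\item $\Gamma$ has prime order;
\item $\Gamma\cong(\mbz/2\mbz)^d$ for some $d\ge 0$, and $\ell=0$;
\item $\Gamma\cong\mbz/4\mbz$ and $2\ell=0$.
\end{itemize}
\end{theorem}

We know of three earlier proofs of Theorem \ref{thm:main}.
That of Thomas and Yoo rests on their flat wall theorem for group-labelled graphs \cite{TYc} and on a Menger-type theorem for paths of prescribed weight in a 3-block.
Ulmer avoids flat walls, using instead a wall whose subdivided edges are all zero, Wollan's theorem, and a further packing theorem for paths through prescribed sets.
Kwon and Yoo \cite{KY} treat the more general problem of an arbitrary set of allowed weights, again with zero walls, Wollan's theorem, and tools from \cite{TY}.
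Each of these proofs fixes a wall first.
The paths found afterwards have to be disentangled from the wall and from one another without spoiling their weights.

We find the grid last.
Because $p$ is odd, all the information we need about weights is carried by parts of the graph that are cut off by at most six vertices, which we call \emph{pockets}.
A single lemma, which does not mention weights, lets us collect as many pockets as we like while keeping their boundaries linked to the highly connected part of the graph.
The rooted grid theorem of Marx, Seymour, and Wollan \cite{MSW} then attaches them to a grid that is disjoint from their interiors, and the required paths can be written down.
We make no attempt to improve the function $f$.

Several ingredients are borrowed.
Lemma \ref{lem:haven} is a version of the tangle lemma of Bruhn and Ulmer \cite{BU}.
Lemma \ref{lem:fan} is a case of a lemma of Ulmer \cite{Ulm} and is close to the 3-block lemmas of \cite{TYc}.
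The growth step in Lemma \ref{lem:grow} is familiar from the excluded forest theorem \cite{BRST}, and Lemma \ref{lem:collect} is a relative of the results on free sets in tangles in \cite{RS17,MW,LT}.
The routing in Lemma \ref{lem:route} combines Thomassen's pigeonhole argument \cite{Tho}, the pure linkages of \cite{HJW}, and the cycle-chains of \cite{TY}.
What is new is the reduction to pockets, which handles the nonzero paths and the paths from $A$ in the same way.

Section \ref{sec:char} deduces Theorem \ref{thm:char} from the results of Section \ref{sec:main}.
Section \ref{sec:prelim} contains the preliminaries, and Section \ref{sec:main} the proof of Theorem \ref{thm:main}.

\section{$A$-paths of a fixed weight}\label{sec:char}

Nothing in this section is used later.
The counterexamples are variants of those in \cite{BHJ,TY}, and condition \eqref{eq:cond} is Ulmer's formulation \cite{Ulm}.

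\begin{proof}[Proof of Theorem \ref{thm:char}]
We begin with sufficiency.
Odd primes are covered by Theorem \ref{thm:main}, and $(\mbz/2\mbz)^d$ with $\ell=0$ by Proposition \ref{prop:two}.
After subdividing edges, the case $(\mbz/2\mbz,1)$ is the Erd\H{o}s-P\'osa property of odd $A$-paths \cite{Chu}, and the case $(\mbz/4\mbz,0)$ is that of $A$-paths of length $0$ modulo $4$ \cite{BU}.
The case $(\mbz/4\mbz,2)$ reduces to the latter by adding $1$ to the label of an edge for each of its ends in $A$.

For necessity, take an $n\times n$ grid, attach pendant vertices $u_i$ and $w_i$ to the left and right ends of row $i$, and let $A$ consist of the pendant vertices.
Edges are labelled $0$ unless we say otherwise.
We first show that the Erd\H{o}s-P\'osa property implies
\begin{equation}\label{eq:cond}
2a-\ell\in\langle c\rangle\qquad\text{for all $a,c\in\Gamma$ with $c\neq0$.}
\end{equation}
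If $a$ and $c$ violate \eqref{eq:cond}, label the left pendant edges $a$, the right ones $\ell-a-c$, and the edges of the top row $c$.
An $A$-path of weight $\ell$ must then run from left to right and visit the top row, so any two intersect.
But if $n$ is large, a given number of vertices misses some lower row with its pendant vertices and some two consecutive columns, and these together with one top edge contain an $A$-path of weight $\ell$.

By \eqref{eq:cond}, every nontrivial subgroup contains $\ell$ and $2\Gamma$.
If $2\Gamma\neq0$, then $2\Gamma$ has prime order, and the kernel of $x\mapsto 2x$ is trivial or equal to $2\Gamma$.
So $\Gamma$ has prime order, or $\Gamma\cong\mbz/4\mbz$ and $\ell\in2\Gamma$.
If $2\Gamma=0$, then $\ell=0$ or $\Gamma=\{0,\ell\}$.
It remains to exclude an infinite $\Gamma$ with $2\Gamma=0$ and $\ell=0$.
For this, label the edges at $u_i$ and $w_{n+1-i}$ by $g_i$, where $g_1,\dots,g_n$ are distinct.
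The zero $A$-paths are those joining some $u_i$ to $w_{n+1-i}$.
Any two of them intersect, and fewer than $n/2$ vertices cannot meet them all.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and loopless.
A \emph{$U$-$X$-path} meets $U$ only in its first vertex and $X$ only in its last; it may be a single vertex.
We write $xPy$ for the subpath of $P$ from $x$ to $y$, and $xP$ for the subpath from $x$ to the last vertex.
The set of vertices outside a set $B$ that have a neighbour in $B$ is $N(B)$.
We use Menger's theorem together with its usual strengthening by augmenting paths.

\begin{theorem}[Menger; Perfect \cite{Per}]\label{thm:menger}
The maximum number of disjoint $U$-$X$-paths equals the minimum size of a vertex set meeting all $U$-$X$-paths.
For every set $\mathcal P$ of disjoint $U$-$X$-paths, there is one of maximum size whose first vertices include those of $\mathcal P$.
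\end{theorem}

A \emph{fan} from a vertex $v\notin Z$ to a set $Z$ consists of three $\{v\}$-$Z$-paths that are disjoint apart from $v$.

\begin{lemma}\label{lem:fan}
Let $\Gamma$ have odd order, and let $Z$ be a vertex set in a $\Gamma$-labelled graph such that every $Z$-path is zero.
If $u$ and $v$ have fans to $Z$, then every path between $u$ and $v$ is zero.
\end{lemma}
\begin{proof}
The weights of the three paths of a fan to $Z$ sum to zero in pairs, so they are all zero.
We claim that if $w$ has a fan to $Z$, then every $\{w\}$-$Z$-path $R$ is zero.
Take a counterexample $(w,R)$ with $R$ shortest, and a fan $F_1,F_2,F_3$ from $w$ for which the common initial segment $wRy$ of $R$ and $F_1$ is longest.
Then $y\notin Z$.
Let $y'$ be the next vertex of $R$ that lies in $Z$ or on the fan.
Rerouting a path of the fan along $yRy'$ lengthens the common segment, unless $y\neq w$ and $y'$ lies on $F_2$ or $F_3$, say on $F_2$.
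In that case $yF_1$, $yRy'F_2$, and $yF_1wF_3$ form a fan from $y$.
Hence $\gamma(wRy)=\gamma(F_1)-\gamma(yF_1)=0$, and $(y,yR)$ is a shorter counterexample.

By the claim, every $(Z\cup\{v\})$-path is zero.
If $u\ne v$, then $u$ has a fan to $Z\cup\{v\}$, so in the same way every $(Z\cup\{u,v\})$-path is zero.
A path between $u$ and $v$ is a concatenation of such paths.
\end{proof}

\subsection{Havens and rooted grids}

A \emph{haven of order $\theta$} in a graph $H$ assigns to each set $X$ of fewer than $\theta$ vertices the vertex set $\beta(X)$ of a component of $H-X$, in such a way that $\beta(X')\subseteq\beta(X)$ whenever $X\subseteq X'$.
Minimal counterexamples to the Erd\H{o}s-P\'osa property have havens.
Fix $\Gamma$ and $\ell\in\Gamma$, and call an $A$-path \emph{good} if it has weight $\ell$.
A \emph{hitting set} is a vertex set meeting every good path.

\begin{lemma}\label{lem:haven}
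Suppose that, for every graph and every $A$, there are $k-1$ disjoint good paths or a hitting set of size at most $h$.
Let $G$ have neither $k$ disjoint good paths nor a hitting set of size at most $2h+\theta+3$.
Then $H=G-A$ has a haven $\beta$ of order $\theta$ such that
\begin{equation}\label{eq:star}
\text{every good path meets every set $\beta(X)$, and every hitting set has size at least $\theta$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $X\subseteq V(H)$ with $|X|<\theta$, and let $P$ be a good path avoiding $X$.
Let $B$ be the vertex set of the component of $H-X$ containing the interior of $P$, or $B=\emptyset$ if $P$ is a single edge.
Suppose that a good path $P'$ avoids $B$.
Neither $G[A\cup B]-V(P')$ nor $G-B-V(P)$ contains $k-1$ disjoint good paths, so each has a hitting set of size at most $h$.
A good path that avoids $X$ and the ends of $P$ and $P'$ lies in one of these two graphs.
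So $G$ has a hitting set of size at most $2h+|X|+4$, a contradiction.

Thus every good path meets $B$.
In particular $B$ is nonempty and does not depend on $P$.
Setting $\beta(X)=B$ defines a haven, since a path avoiding a superset of $X$ also avoids $X$.
\end{proof}

From now on $\beta$ is a haven in a graph $H$.
\emph{Its order is always assumed to be large in terms of the integers involved and the sizes of the sets to which $\beta$ is applied.}
In the proof of Theorem \ref{thm:main} all of these will be bounded in terms of $k$ and $p$.
For a set $W$ of vertices, we equip $H-W$ with the haven $S\mapsto\beta(W\cup S)$.

Any two sets $\beta(X)$ and $\beta(X')$ intersect, since both contain $\beta(X\cup X')$.
Also, $\beta(X)$ does not change if we remove from $X$ vertices with no neighbour in $\beta(X)$.
We say that $S$ \emph{cuts off} $U$ if $\beta(S)\cap U=\emptyset$.
If $S$ cuts off $X$, then the connected set $\beta(S)$ avoids $X$ and meets $\beta(X)$.
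Hence $\beta(S)\subseteq\beta(X)$, and $S$ cuts off everything that $X$ does.

A set $X$ is \emph{free} if no smaller set cuts it off.
It is \emph{tight} if no set of size at most $|X|$, other than $X$ itself, cuts it off.
Two facts follow directly from the definitions.
\begin{itemize}
\item If $X$ is free, then $X=N(\beta(X))$.
\item If $X$ is tight and $y\in\beta(X)$, then $X\cup\{y\}$ is free.
\end{itemize}
Given $U$, let $\overline U$ be a smallest set that cuts off $U$, chosen with $\beta(\overline U)$ minimal.
Then $|\overline U|\le|U|$, with equality if $U$ is free.
Moreover \emph{$\overline U$ is tight}.
Indeed, if $S$ cuts off $\overline U$ and $|S|\le|\overline U|$, then $\beta(S)=\beta(\overline U)$ by the choice of $\overline U$.
The set $N(\beta(S))$ lies in both $S$ and $\overline U$ and cuts off $U$, so it equals both.

\begin{lemma}\label{lem:link}
If $X$ cuts off $U$ and no set of fewer than $t$ vertices does, then there are $t$ disjoint $U$-$X$-paths.
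Every $U$-$X$-path avoids $\beta(X)$, and if $X$ is free, then all its vertices but the first lie in $\beta(U)$.
\end{lemma}
\begin{proof}
If $|S|<t$, then $\beta(S)$ meets both $U$ and $\beta(X)$, and therefore contains a $U$-$X$-path.
So Menger's theorem gives the paths.
A path from $U$ can enter $\beta(X)$ only through $X$.
If $X$ is free, then $X=N(\beta(X))\subseteq U\cup\beta(U)$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $X$ be tight and $x\in X$.
There are a tight set $X'$ of size $|X|+1$ that cuts off $X$, and disjoint paths $R_z$ for $z\in X$, such that $R_z$ contains $z$, meets $X'$, and has all vertices other than $z$ in $\beta(X)\setminus\beta(X')$.
Moreover, the ends of $R_x$ are two distinct vertices of $X'$.
\end{lemma}
\begin{proof}
Let $y\in\beta(X)$ be a neighbour of $x$.
Then $U=X\cup\{y\}$ is free.
Put $X'=\overline U$, take $|U|$ disjoint $U$-$X'$-paths from Lemma \ref{lem:link}, and join those that start at $x$ and $y$ by the edge $xy$.
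\end{proof}

A \emph{$g\times g$ grid model} consists of disjoint connected subgraphs, called \emph{cells}, indexed by the vertices of the $g\times g$ grid, and an edge between each two cells that are adjacent in the grid.
We number rows from the top.
A \emph{separation} of $H$ is a pair $(C,D)$ of edge-disjoint subgraphs with union $H$, and its \emph{order} is $|V(C\cap D)|$.
A \emph{tangle of order $\kappa$} is a set $\mct$ containing one of $(C,D)$ and $(D,C)$ for each separation of order less than $\kappa$, such that no three first sides have union $H$ and no first side contains $V(H)$.
The next result is the grid theorem of Robertson and Seymour with prescribed roots.

\begin{theorem}[Marx, Seymour, and Wollan, 1.2 in \cite{MSW}]\label{thm:msw}
For all $1\le m\le g$ there exists $\kappa$ with the following property.
Let $\mct$ be a tangle of order at least $\kappa$ in a graph, and let $X$ be a set of $m$ vertices such that no $(C,D)\in\mct$ of order less than $m$ has $X\subseteq V(C)$.
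Then there is a $g\times g$ grid model in which each of the first $m$ cells of the top row contains a vertex of $X$.
\end{theorem}

\begin{cor}\label{cor:grid}
If $X$ is free and $1\le|X|\le g$, then $H[X\cup\beta(X)]$ has a $g\times g$ grid model in which the vertices of $X$ lie in distinct cells of the top row.
\end{cor}
\begin{proof}
For a separation $(C,D)$ of $H[X\cup\beta(X)]$ of order less than $\kappa$, put $S=V(C\cap D)$.
The connected set $\beta(X\cup S)$ avoids exactly one of $C$ and $D$; let $(C,D)\in\mct$ if it avoids $C$.
Any three of these connected sets have a common vertex, so $\mct$ is a tangle.
If $(C,D)\in\mct$ and $X\subseteq V(C)$, then $N(\beta(X\cup S))\subseteq(X\cup S)\cap V(D)=S$.
So $S$ cuts off $X$, whence $|S|\ge|X|$, and Theorem \ref{thm:msw} applies.
\end{proof}

\section{$A$-paths of a fixed weight modulo a prime}\label{sec:main}

Throughout this section $(G,\gamma)$ is a $\Gamma$-labelled graph, $H=G-A$, and $\beta$ is a haven in $H$ of large order satisfying \eqref{eq:star}.
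These assumptions pass to $G-W$ for a small set $W\subseteq V(H)$, with the order lowered by $|W|$.

Here is the plan.
In Subsection \ref{sec:pockets} we define the central vertices, which form the 3-block that the haven points to.
We show that a nonzero path between central vertices gives a \emph{twisted} pocket, and that each end of a good path gives a pocket with a \emph{leg} to $A$.
In Subsection \ref{sec:collect} we collect pockets and attach them to a grid.
If the twisted pockets never run out, they give long chains of detours, and hence $A$-paths of every weight (Subsection \ref{sec:route}).
If they do run out, then paths between central vertices are zero, and it is enough to join legs of weight $x$ to legs of weight $\ell-x$ (Subsection \ref{sec:proof}).

\subsection{Central vertices and pockets}\label{sec:pockets}

A vertex $v$ of $H$ is \emph{central} if $v\in\beta(S)$ for every set $S$ of at most two other vertices.
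A set of at most two central vertices is free.
A central vertex of $H-W$ lies in $\beta(W)$ and is central in $H$.

\begin{lemma}\label{lem:central}
\leavevmode
\begin{enumerate}[(i)]
\item There is a central vertex.
\item If $D$ is the vertex set of a component of the subgraph of $H$ induced by the noncentral vertices, then $|N(D)|\le2$ and $N(D)$ cuts off $D$.
\item Each central vertex $u$ belongs to a free set $U$ of size three, and is joined to the other two vertices of $U$ by paths that avoid $\beta(U)$ and are disjoint apart from $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $v\in\beta(\emptyset)$, the set $\overline{\{v\}}$ is a tight singleton.
Applying Lemma \ref{lem:grow} to it, we obtain a tight set $X=\{x_1,x_2\}$ and a path $R$ between $x_1$ and $x_2$ avoiding $\beta(X)$.
Suppose that $x_1\notin S\cup\beta(S)$ for some $S$ with $|S|\le2$.
Then $x_2\in\beta(S)$ by tightness, so $S$ meets $R$, and $S$ has at most one vertex in $\beta(X)$.
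As $x_1$ has no neighbour in $\beta(S)$, the set $N(\beta(X\cup S))$ is contained in $\{x_2\}\cup(S\cap\beta(X))$.
It cuts off $X$, contrary to tightness.
So $x_1$ is central.

(ii) Suppose that $|N(D)|\ge3$.
Since $D$ is connected, some $w\in D$ has a fan to $N(D)$.
Any set $S$ of at most two other vertices misses a path of this fan.
The last vertex of that path is central, so $w\in\beta(S)$.
Thus $w$ is central, a contradiction.
If $N(D)$ did not cut off $D$, then $D=\beta(N(D))$, and (i) applied to $H-N(D)$ would give a central vertex in $D$.

(iii) The set $\{u\}$ is tight, so Lemma \ref{lem:grow} gives a tight pair $X$ that cuts off $u$, and a path $R$ through $u$ that joins the vertices of $X$ and avoids $\beta(X)$.
Since $u$ is central, $u\in X$.
Let $y\in\beta(X)$ be a neighbour of $u$, and take $U=X\cup\{y\}$ with the paths $R$ and $uy$.
\end{proof}

For a free set $Y$ with $|Y|\le6$, we call $K=\beta(\emptyset)\setminus\beta(Y)$ a \emph{pocket} of $H$, and the vertices of $Y$ its \emph{ports}.
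The pocket contains every connected subgraph of $H$ that contains a port and avoids $\beta(Y)$.
A \emph{leg} of $K$ is a path of $G$ from a vertex of $A$ to a port, with all vertices but the first in $K$.
The pocket is \emph{twisted} if $H[K]$ contains a nonzero path such that each of its ends is joined in $H[K]$ to three distinct ports by paths that are disjoint apart from that end.
One of the three paths may be trivial.

\begin{lemma}\label{lem:twist}
If $H$ has a nonzero path between two central vertices, then it has a twisted pocket.
\end{lemma}
\begin{proof}
A shortest such path $Q$ has no central internal vertex.
By Lemma \ref{lem:central}(ii), the set $\{u,v\}$ of its ends cuts off $V(Q)$.
Let $U$ and $U'$ be the free sets given by Lemma \ref{lem:central}(iii) for $u$ and $v$, and let $Y=\overline{U\cup U'}$.
Then $Y$ is free, has at most six vertices, and cuts off $V(Q)$.
Lemma \ref{lem:link} gives three disjoint $U$-$Y$-paths, which lie in $\beta(U)\setminus\beta(Y)$ apart from their first vertices.
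Together with the paths of Lemma \ref{lem:central}(iii), they join $u$ to three distinct vertices of $Y$ as required.
The same holds for $v$.
\end{proof}

\begin{lemma}\label{lem:leg}
Every good path $P$ contains a central vertex.
The subpath from either end of $P$ to the nearest central vertex on $P$ is a leg of some pocket.
\end{lemma}
\begin{proof}
If $P$ had no central vertex, its interior would be cut off by at most two vertices by Lemma \ref{lem:central}(ii), contrary to \eqref{eq:star}.
Let $a$ be an end of $P$ and $y$ the nearest central vertex on $P$.
If $aPy$ is an edge, put $Y=\{y\}$.
Otherwise its interior lies in a set $D$ as in Lemma \ref{lem:central}(ii), and we put $Y=N(D)$.
In both cases $Y$ is free, contains $y$, and cuts off the vertices of $aPy-a$.
\end{proof}

\subsection{Collecting pockets}\label{sec:collect}

A \emph{system} consists of
\begin{itemize}
\item a tight set $X$, called its \emph{front};
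\item disjoint sets $K_1,\dots,K_n$ avoiding $\beta(X)$, where $K_i$ is a pocket of $H-W_i$ for some $W_i$;
\item disjoint connected subgraphs of $H$ avoiding $\beta(X)$, called \emph{arms}, one for each port $y$ of these pockets, such that the arm of $y$ meets $X$ and meets $K_1\cup\dots\cup K_n$ exactly in $y$.
\end{itemize}
Adding a pocket can displace vertices of the front, but no more than six.
We protect the arms by first giving each of them seven.

\begin{lemma}\label{lem:collect}
For every system with front $X$ and $m$ ports there is a set $W\subseteq V(H)$ of size $|X|+6m$ with the following property.
For every pocket $K$ of $H-W$, there is a system consisting of $K$ and the old pockets whose front has size at most $|W|+6$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:grow} to a vertex of the front in some arm, and add each path $R_z$ to the arm containing $z$, if there is one.
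The result is a system with front $X'$.
The chosen arm has more vertices in the front than before, and no arm has fewer.
Do this six times for each arm, and let $W$ be the resulting front.
Each arm now contains at least seven vertices of $W$.

Let $K$ be a pocket of $H-W$ with set of ports $Y$.
Put $U=W\cup Y$, so that $K=\beta(W)\setminus\beta(U)$, and let $X^*=\overline U$.
Since $W$ is free, $|W|\le|X^*|\le|W|+|Y|$.
In $H-W$, the set $X^*\setminus W$ cuts off the free set $Y$.
So Lemma \ref{lem:link}, applied in $H-W$, gives $|Y|$ disjoint $U$-$X^*$-paths starting in $Y$.
Applied in $H$, it gives $|X^*|$ disjoint $U$-$X^*$-paths.
By Theorem \ref{thm:menger} we may choose the latter so that every vertex of $Y$ starts one of them.

Only $|U|-|X^*|\le6$ vertices of $W$ start no path, so at least one path starts in each arm.
Add such a path to each arm, and take the paths starting in $Y$ as the arms of the new ports.
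Apart from their first vertices the paths lie in $\beta(U)\setminus\beta(X^*)$, which is disjoint from $K$ and from the old pockets and arms.
We have therefore obtained a system with front $X^*$.
\end{proof}

Starting from the empty system, whose front is $\emptyset$, we can thus \emph{collect} $n$ pockets one at a time, choosing each one freely in the graph $H-W$ that the lemma supplies.
In the $i$-th step the front grows by at most $36(i-1)+6$, so all fronts and all sets $W$ have size at most $18n^2$.
By \eqref{eq:star} there is always a good path avoiding $W$ and the vertices of $A$ used so far.
So Lemma \ref{lem:leg}, applied to $G-W$, lets us collect at any step a pocket with a leg from a new vertex of $A$.

Given a system with front $X$, take a grid model as in Corollary \ref{cor:grid}, with $g$ as large as we please.
The pockets and arms meet it only in $X$.
For each port $y$, choose a $\{y\}$-$X$-path in its arm.
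This path ends in a cell of the top row, and we call the column of that cell the \emph{column of $y$}, and also of a leg ending at $y$.
Distinct ports have distinct columns.
To \emph{route $y$ along row $i\ge2$} means to follow this path, go down the column of $y$ to row $i$, and then follow row $i$ to a specified column, always by a path of $H$ through the corresponding cells.
A route meets the pockets only in its own port, and routes through disjoint sets of cells are disjoint.
In particular, routes that approach one column from the same side are disjoint if ports with nearer columns use higher rows.

\subsection{Many twisted pockets}\label{sec:route}

\begin{lemma}\label{lem:route}
Let $\Gamma=\mbz/p\mbz$ with $p$ an odd prime.
For every $k$ there exists $n=n(k,p)$ with the following property.
If a system has $n$ twisted pockets and $(6n+1)(2k+2)$ other pockets with legs from distinct vertices of $A$, then $G$ contains $k$ disjoint good paths.
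\end{lemma}
\begin{proof}
Take the grid model with $g>18np^2$.
The twisted pockets have at most $6n$ ports.
Hence there are $2k+2$ legs such that none of these ports has its column between the columns of two of the legs.
Let $L_1$ and $L_2$ be paths running down the leftmost and the rightmost of these $2k+2$ columns, from row $2$ to row $g$.
We call them the \emph{spines}, and we call the other $2k$ legs \emph{inner}.

In each cell of $L_1$, fix a path to $L_1$ from the point where the edge of the model enters from the left, and call its end on $L_1$ the \emph{station} of that row.
Do the same for $L_2$ from the right.
(If there is no such edge, choose any vertex of the spine in the cell.)
Assign to each row the pair of weights of the subpaths of $L_1$ and $L_2$ from their top ends to its two stations.
Among the rows $3,6,\dots,18np^2$ there is a set $I$ of $6n$ rows with the same pair.
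So any subpath of a spine between stations in rows of $I$ is zero.

Route the ports of the twisted pockets along distinct rows of $I$ to stations, those on the left to $L_1$ and those on the right to $L_2$, with nearer columns using higher rows.
Consider the union of one twisted pocket and the routes of its ports, and let $Z$ be the set of stations where these routes end.
This graph has a nonzero path whose ends both have fans to $Z$.
By Lemma \ref{lem:fan} it contains a nonzero $Z$-path.
We thus obtain $n$ disjoint nonzero paths, called \emph{ears}, which meet the spines only in their ends and use no cell between the spines.

Order the vertices of the spines by going down $L_1$ and then down $L_2$, and put $s=k(p-1)$.
If $n$ is large enough, Ramsey's theorem gives ears $E_1,\dots,E_{2s}$ of a common weight $c\ne0$, with ends $x_i<y_i$, such that the $x_i$ lie on one spine $L$, the $y_i$ lie on one spine, and one of the following holds:
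\begin{gather*}
x_1<y_1<x_2<y_2<\dots<x_{2s}<y_{2s},\\
x_1<\dots<x_{2s}<y_1<\dots<y_{2s},\qquad\text{or}\qquad
x_1<\dots<x_{2s}<y_{2s}<\dots<y_1.
\end{gather*}
For $1\le i\le s$, let $Q_i=E_i$ in the first case.
In the other two cases let $Q_i$ consist of $E_{2i-1}$, $E_{2i}$, and the subpath of the spine between $y_{2i-1}$ and $y_{2i}$.
Then $Q_1,\dots,Q_s$ are disjoint paths with a common weight $d\in\{c,2c\}$, and $d\ne0$.
Their ends span disjoint zero subpaths of $L$, which occur in this order.
Any other vertex they have on $L$ is at least three rows below the lower end of $Q_s$.

Divide $Q_1,\dots,Q_s$ into $k$ consecutive groups of size $p-1$, and let $i_j$ and $i'_j$ be the first and last rows containing an end of a path in the $j$-th group.
Route the ports of the inner legs to $L$ along the rows
\[
i_1-1<i_1'+1<i_2-1<i_2'+1<\dots<i_k-1<i_k'+1,
\]
with nearer columns using higher rows, and stop each route when it first meets $L$.
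These routes avoid all the $Q_i$.
Joining them in consecutive pairs along $L$ and adding the legs, we obtain disjoint $A$-paths $P_1,\dots,P_k$.
The path $P_j$ meets $Q_1\cup\dots\cup Q_s$ exactly in the ends of the $j$-th group.
Diverting it through $t$ paths of that group adds $td$ to its weight, for any $t\in\{0,\dots,p-1\}$.
Since $p$ is prime, one of these choices makes $P_j$ good.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma=\mbz/p\mbz$.
Define $f(1)=0$ and $f(k)=2f(k-1)+\theta+3$, where $\theta$ is sufficiently large in terms of $k$ and $p$.
Suppose that $G$ has neither $k$ disjoint good paths nor a hitting set of size at most $f(k)$, with $k$ minimum.
Then $k\ge2$, and by Lemma \ref{lem:haven} the graph $H=G-A$ has a haven of order $\theta$ satisfying \eqref{eq:star}.
Let $n=n(k,p)$ be as in Lemma \ref{lem:route}, and put $M=n+(6n+1)(2k+2)$.

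\smallskip
\noindent\textbf{Case 1:} \emph{For every $W\subseteq V(H)$ with $|W|\le18M^2$, the graph $H-W$ has a nonzero path between two of its central vertices.}

By Lemma \ref{lem:twist} we can collect $n$ twisted pockets.
We then collect $M-n$ pockets with legs from distinct vertices of $A$.
Lemma \ref{lem:route} gives $k$ disjoint good paths, a contradiction.

\smallskip
\noindent\textbf{Case 2:} \emph{Some such set $W$ does not have this property.}

Delete this set from $G$.
The haven still has large order, and now every path of $H$ between central vertices is zero.
We collect $2kp$ pockets with legs, as follows.
Given the set $W$ supplied by Lemma \ref{lem:collect}, choose a good path $P$ avoiding $W$ and the vertices of $A$ used so far.
Lemma \ref{lem:leg}, applied to $G-W$, gives a leg at each end of $P$.
These two legs end at central vertices of $H-W$, which are central in $H$, so the part of $P$ between them is zero.
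Their weights are therefore $x$ and $\ell-x$ for some $x$.
We collect the pocket of the leg whose weight has so far been collected less often, breaking ties arbitrarily.

Some unordered pair $\{x,\ell-x\}$ occurs in at least $2k$ steps.
So among the collected legs we can colour $k$ of weight $x$ red, and $k$ others of weight $\ell-x$ blue.
Take the grid model of the system with $g>k$.
For $i=1,\dots,k$ in turn, choose a red and a blue leg whose columns are consecutive among those of the coloured legs not yet chosen, and join their ports by routing them towards each other along row $i+1$.
Any coloured column between the two was chosen earlier and is used only above row $i+1$, so the $k$ joining paths are disjoint.
Each lies in $H$ and has central ends, so it is zero.
With the legs they form $k$ disjoint $A$-paths of weight $x+(\ell-x)=\ell$, a contradiction.
\end{proof}

Finally, the same tools give the remaining case needed in Section \ref{sec:char}.
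It was proved in \cite{TY} by a different method.

\begin{prop}\label{prop:two}
If $\Gamma\cong(\mbz/2\mbz)^d$, then zero $A$-paths satisfy the Erd\H{o}s-P\'osa property.
\end{prop}
\begin{proof}
As above, a minimal counterexample has a haven of large order satisfying \eqref{eq:star}.
Collect $2k|\Gamma|$ pockets with legs from distinct vertices of $A$.
Let $L$ be a path along row $2$ of the grid model, and extend each leg through its arm and down its column to $L$.
Assign to each extended leg the sum of its weight and the weight of the subpath of $L$ to its left.
Some $2k$ legs receive the same value.
Since $2\Gamma=0$, joining these in consecutive pairs along $L$ gives $k$ disjoint zero $A$-paths.
\end{proof}

\end{document}
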